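# Solving the Functional Equation for Constraints of the KdV and Drinfeld–Sokolov Equations, and Determining the Lax Pairs Behind Its Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Li and Lou proposed to construct constraints from the functional equation $g_t=A[u]g$, and left its complete solution open even for the KdV equation. We first solve it for every Drinfeld–Sokolov flow and every scalar operator $A$ of order at least two, with no ansatz on the analytic function $g$. Apart from a local term, $g$ is a Darboux transform of a wave function in one of an explicit list of representations, and it comes from a rational Lax operator. The list is empty for $F_4,E_6,E_7,E_8$. For these algebras we find the least size of a matrix $A$ for polynomial solutions; it is $2,2,3,8$ when the degree of the flow is prime to the Coxeter number. Finally we solve the KdV case with no restriction on the order of $A$.

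## 1 Introduction

A constraint between the potential and finitely many eigenfunctions reduces a Lax pair to ordinary differential equations [1]. Li, Li and Lou [2] showed that a constraint is always available for a Lax pair $L_t=[P,L]$ in which $P$ is a differential operator and the negative part of $L$ is $\sum f_i\partial^{-1}g_i$. For a general Lax pair they proposed to look for a function $g$ of the potential $u$, the pseudo-potentials and the spectral parameter $\lambda$ such that
$$g_t=A[u]\,g. \tag{1.1}$$
Here the linear differential operator $A$ involves only $u$ and its derivatives. The constraint is then $\sum_\lambda g=0$, and its existence was suggested as a test for true Lax pairs. They obtained special solutions for the KdV equation by separation of variables.

The constraints of [2] were extended to the KdV and AKNS hierarchies in [3]. Lax pairs have been sought under a scaling ansatz [4] and through invariant manifolds of the linearized equation [5]. Fake pairs are studied in [6, 7, 8]. Drinfeld and Sokolov [9] constructed scalar Lax operators for the classical Lie algebras, and the remaining flows of $\mathfrak{so}_{2\ell}$ were treated in [10] with a wider class of operators. De Sole, Kac and Valeri [11] extended the construction to all classical W-algebras, and remarked that their method seems confined to the standard representations. To our knowledge, no earlier work determines all solutions of (1.1) for any of these equations.

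In this paper we determine them. The main result, Theorem 2.6, says that (1.1) forces $g$ to be linear in the wave function of a single representation, apart from a local term. Theorem 2.5 lists the representations that occur. The existence of the standard solutions is known [9]; what is new is that there are no others. Every solution also produces a Lax operator, which reverses the direction of the theorems in [2].

The paper is organized as follows. Section 2 classifies the solutions for the Drinfeld–Sokolov flows, first the polynomial ones and then all analytic ones. Section 3 gives the explicit answer for the Wahlquist–Estabrook pair of the KdV equation. Section 4 states the conclusions and their limits.

## 2 The functional equation for the Drinfeld–Sokolov flows

We write $u_{i,j}=\partial_x^ju_i$ and $\partial_{i,j}=\partial/\partial u_{i,j}$. The field of meromorphic germs in finitely many $u_{i,j}$ is $\mathcal F$, and $\mathcal K$ is the same field with the extra variable $\lambda$. All statements are local near a generic point. The total derivatives are $D$ and $D_t$; the constants of $D$ in $\mathcal F$ are $\mathbb C$. For an operator $Q$, $Q_t$ is obtained by applying $D_t$ to the coefficients. The skew field of pseudo-differential operators is $\mathcal E=\mathcal F((D^{-1}))$. The degree of a series in $k^{-1}$ is its highest exponent of $k$.

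### 2.1 Observations about the linear problem

Let $\mathfrak g$ be a simple complex Lie algebra of rank $\ell$ and Coxeter number $h$, with simply connected group $\mathbf G$. Let $(e,2\rho,f)$ be a principal $\mathfrak{sl}_2$-triple. Choose a homogeneous basis $v_1=f,\dots,v_\ell$ of $\ker\operatorname{ad}f$, with $v_\ell$ a lowest root vector. The elements $e,v_1,\dots,v_\ell$ generate $\mathfrak g$.

By Kostant [13], $\Lambda_1=e+v_\ell$ is regular semisimple, and $w=\exp(2\pi i\operatorname{ad}\rho/h)$ acts on its centralizer $\mathfrak t$ as a Coxeter element. Let $\omega=e^{2\pi i/h}$, and let $\mathfrak t_j$ be the $\omega^j$-eigenspace of $w$ in $\mathfrak t$. Then $\mathfrak t_0=0$ and $\mathfrak t_1=\mathbb C\Lambda_1$.

We use the following results of [9]. Each $n\ge2$ and $0\ne\Lambda_n\in\mathfrak t_n$ define a polynomial evolution system for $u_1,\dots,u_\ell$. It is the compatibility condition of
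$$\Psi_x=X\Psi,\qquad \Psi_t=T\Psi,\qquad X=e+\lambda v_\ell+\sum u_iv_i, \tag{2.1}$$
where $\Psi\in\mathbf G$ and $T$ is polynomial in $\lambda$ and the $u_{i,j}$. For $\lambda=k^h$, a formal substitution $\Psi=k^{-\rho}S\Phi$ gives $\Phi_x=p\Phi$ and $\Phi_t=q\Phi$, with $\mathfrak t$-valued series
$$p=k\Lambda_1+O(k^{-1}),\qquad q=k^n\Lambda_n+O(k^{-1}). \tag{2.2}$$
Here $S=\exp\sum_{j>0}k^{-j}S_j$, and $S_j$ lies in the $\omega^{-j}$-eigenspace of $w$. The coefficients of $S,p,q$ are differential polynomials.

We fix one such flow. Equation (1.1) becomes
$$D_tg=Ag,\qquad A=\sum_{j=0}^Na_jD^j,\quad a_j\in\mathcal F,\quad a_N\neq0, \tag{2.3}$$
where $g$ is an analytic function of $\Psi$, $\lambda$ and finitely many $u_{i,j}$.

For a finite-dimensional representation $V$, put $M_V=\mathcal F[\lambda]\otimes V^*$ and $\widetilde M_V=\mathcal F(\lambda)\otimes V^*$. On row vectors we set $D\gamma=\gamma_x+\gamma X$ and $D_t\gamma=\gamma_t+\gamma T$. Then $D(\gamma\Psi)=(D\gamma)\Psi$, and likewise for $D_t$.

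The first observation is that $D$ alone controls all invariant subspaces. The descent used in its proof is familiar from the theory of coverings [14, 15].

**Lemma 2.1.** *A finite-dimensional $D$-stable $\mathcal F(\lambda)$-subspace $W\subset\mathcal K\otimes V^*$ is stable under $\mathfrak g$ and all $\partial_{i,j}$. In particular:*

*(a) If $V$ is irreducible, then $W=Z\otimes V^*$ for a subspace $Z\subset\mathcal K$ stable under all $\partial_{i,j}$. Every nonzero $\gamma\in M_V$ generates $\widetilde M_V$ over $\mathcal F(\lambda)[D]$.*

*(b) If $V_1,V_2$ are irreducible and $0\neq\gamma_i\in M_{V_i}$, then $(\gamma_1,\gamma_2)$ generates $\widetilde M_{V_1\oplus V_2}$, unless $V_1\cong V_2$ and the $\gamma_i$ are proportional over $\mathbb C(\lambda)$.*

**Proof.** A basis of $W$ involves finitely many variables, so $\partial_{i,j}$ preserves $W$ for large $j$. We have
$$[\partial_{i,j+1},D]=\partial_{i,j},\qquad[\partial_{i,0},D]=v_i. \tag{2.4}$$
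Hence all $\partial_{i,j}$ and $v_i$ preserve $W$. So do $\gamma\mapsto\gamma_x$, then $X$, then $e$, and therefore $\mathfrak g$. Burnside's theorem gives (a).

If $W\subset\widetilde M_V$, its reduced echelon basis is killed by all $\partial_{i,j}$. Thus $W$ is spanned by a $\mathfrak g$-submodule of $\mathbb C(\lambda)\otimes V^*$, and Schur's lemma gives (b). ∎

The second observation is that $M_V$ splits at $\lambda=\infty$. We list the $\mathfrak t$-weights $\mu$ of $V$ with multiplicities. On each irreducible summand we multiply $k^{-\rho}$ by $k^{1/2}$ if this is needed to make its exponents integral. The weight components of $\gamma k^{-\rho}S$ define maps $\pi_\mu$, commuting with $D$ and $D_t$, into
$$U_\mu=\mathcal F((k^{-1}))\,\varepsilon_\mu,\qquad D\varepsilon_\mu=p_\mu\varepsilon_\mu,\quad D_t\varepsilon_\mu=q_\mu\varepsilon_\mu,$$
where $p_\mu=\mu(p)$ and $q_\mu=\mu(q)$. Together they identify $\mathcal F((k^{-1}))\otimes_{\mathcal F(\lambda)}\widetilde M_V$ with $\bigoplus U_\mu$.

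If $\mu(\Lambda_1)\ne0$, then $D$ raises degrees in $U_\mu$ by exactly one. So $U_\mu$ is a one-dimensional $\mathcal E$-space, and $D_t\varepsilon_\mu=B_\mu\varepsilon_\mu$ for some $B_\mu\in\mathcal E$. If also $\mu(\Lambda_n)\neq0$, then $B_\mu$ has order $n$ and leading coefficient $\mu(\Lambda_n)/\mu(\Lambda_1)^n$. Otherwise its order is negative.

The third observation is that $\lambda$ can be recovered from the time evolution.

**Lemma 2.2.** *Suppose that the weights $\mu,\nu$ vanish neither on $\Lambda_1$ nor on $\Lambda_n$. Every $\mathcal E$-linear map $\phi:U_\mu\to U_\nu$ that commutes with $D_t$ also commutes with $\lambda$.*

**Proof.** We first find such maps from $U_\nu$ to itself, by the usual argument for formal symmetries [19]. If $\varepsilon_\nu\mapsto Y\varepsilon_\nu$ with $Y\in\mathcal E$ of order $m$, then $Y_t=[B_\nu,Y]$. Since $n\ge2$, the coefficient of $D^{m+n-1}$ shows that $Y$ has a constant leading coefficient. Subtracting a constant multiple of $k^m$ and repeating, we see that the map is multiplication by an element of $\mathbb C((k^{-1}))$.

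Now let $\phi(\varepsilon_\mu)=z\varepsilon_\nu\neq0$. Then $\phi$ is invertible and shifts degrees by a constant. Hence $\phi k\phi^{-1}$ is a series $\kappa\in\mathbb C((k^{-1}))$ of degree one. Applying $\phi$ to $D\varepsilon_\mu=p_\mu\varepsilon_\mu$ gives
$$p_\mu(\kappa)-p_\nu(k)=Dz/z.$$
Each coefficient on the left is therefore a differential polynomial of the form $DF$, with $F$ analytic. Its variational derivatives vanish, so it equals $b+DF_1$ with $b$ constant and $F_1$ polynomial. The equation $D(F-F_1)=b$ forces $b=0$. Thus the left side vanishes on constant potentials.

Take $u_\ell=c$ and all other $u_i=0$. Then $p_\mu$ is an eigenvalue of $e+(\lambda+c)v_\ell$, so $p_\mu=\mu(\Lambda_1)(k^h+c)^{1/h}$. We obtain
$$\mu(\Lambda_1)^h(\kappa^h+c)=\nu(\Lambda_1)^h(k^h+c)$$
for all $c$. Hence $\kappa^h=k^h$. ∎

### 2.2 A special form of solutions and the relevant Lax pairs

A *polynomial solution of size $s$ in $V$* is a nonzero column $\gamma$ of $s$ elements of $M_V$ with $D_t\gamma=A\gamma$, where $A$ is an $s\times s$ matrix over $\mathcal F[D]$. Then $g=\gamma\Psi c$ solves (1.1) for every $c\in V$.

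Since $w\Lambda_1=\omega\Lambda_1$, the number
$$r(V)=\tfrac1h\operatorname{rank}(\Lambda_1|_V)$$
is an integer. It is also the irregularity of the Frenkel–Gross connection [12]. We consider the condition
$$\mu(\Lambda_1)=0\ \Longrightarrow\ \mu(\Lambda_n)=0\quad\text{for every weight }\mu\text{ of }V. \tag{2.5}$$
An irreducible $V$ is called *admissible* if $r(V)=1$ and (2.5) holds.

**Lemma 2.3.** *Let $\gamma$ be a polynomial solution of size $s$ whose entries generate $\widetilde M_V$ over $\mathcal F(\lambda)[D]$. Then (2.5) holds. Moreover $s\ge r(V)$ if $\gcd(n,h)=1$, or if $s=1$ and $A$ has order at least two.*

**Proof.** For every $\mu$, the column $\pi_\mu\gamma=z\varepsilon_\mu$ is nonzero, and
$$D_tz+q_\mu z=A(D+p_\mu)z, \tag{2.6}$$
where $A(D+p_\mu)$ means $\sum a_j(D+p_\mu)^j$. If $\mu(\Lambda_1)=0$, comparison of degrees gives $\deg q_\mu\le0$. This is (2.5).

We claim that in both cases $\mu(\Lambda_1)\ne0$ implies $\mu(\Lambda_n)\neq0$. Suppose $\gcd(n,h)=1$. Both $w$ and $\mu$ are defined over $\mathbb Q$, and the Galois automorphism $\omega\mapsto\omega^n$ carries the line $\mathfrak t_1$ onto $\mathfrak t_n$. So $\mu$ vanishes on both lines or on neither. Suppose instead that $s=1$, and write $\pi_\mu\gamma=Y\varepsilon_\mu$ with $Y\in\mathcal E$. Then
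$$A=YB_\mu Y^{-1}+Y_tY^{-1}. \tag{2.7}$$
The last term has order at most zero, so $B_\mu$ has order at least two. The claim follows.

Let $U$ be the sum of the $U_\mu$ with $\mu(\Lambda_1)\ne0$; its $\mathcal E$-dimension is $hr(V)$. Let $W\subset U$ be the $\mathcal E$-span of the images of the entries of $\gamma$. It is $D_t$-stable and has dimension at most $s$.

The module $U$ is semisimple over the ring generated by $\mathcal E$ and $D_t$, so $W$ is the image of an endomorphism of $U$. By Lemma 2.2, $\lambda W\subset W$. Hence $W'=\sum_{j<h}k^jW$ is stable under $k$, and by finite dimensionality under $k^{-1}$. Being the kernel of an $\mathcal E$-linear map, it is closed. It is therefore a $D$-stable $\mathcal F((k^{-1}))$-subspace. As $\gamma$ generates, $W'=U$, and so $hs\ge hr(V)$. ∎

**Theorem 2.4.** *Let $V$ be irreducible and nontrivial.*

*(a) If (2.5) holds, there are polynomial solutions $(\theta_d,P_d)$ of size $r(V)$, indexed by large integers $d$, with coefficients rational in the $u_{i,j}$. The polynomial solutions in $V$ are exactly their nonzero Darboux transforms*
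$$\gamma=Q\theta_d,\qquad AQ=Q_t+QP_d, \tag{2.8}$$
*where $Q$ is a matrix over $\mathcal F[D]$.*

*(b) If $\gcd(n,h)=1$, the least size of a polynomial solution in $V$ is $r(V)$.*

*(c) A solution of size one with $A$ of order at least two exists if and only if $V$ is admissible. Then $A$ has order $n$ and a constant leading coefficient. It determines $V$, and it determines $\gamma$ up to a factor in $\mathbb C(\lambda)$. Moreover $\lambda\gamma=L\gamma$, where $L$ is a quotient of differential operators and $L_t=[A,L]$.*

**Proof.** (a) The eigenvalues of $\rho$ give a $\mathbb Z/h$-grading $V^*=\bigoplus V_j^*$ such that, for $\delta\in M_V$,
$$\delta k^{-\rho}S=\sum_jk^j\delta_j,\qquad \delta_j\in\mathcal F\otimes V_j^*.$$
Since $S=1+O(k^{-1})$, there is a $d_0$ such that the $\delta_j$ with $j>d_0$ can be prescribed freely, provided almost all of them vanish. Let $V_j'$ be the part of $V_j^*$ in the image of $\Lambda_1$. The semisimple element $\Lambda_1$ maps $V_j'$ bijectively onto $V'_{j+1}$, so $\dim V_j'=r(V)$.

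For $d\ge d_0$ put
$$M_d=\{\delta\in M_V:\ \deg\pi_\mu\delta\le d\ \text{ whenever }\mu(\Lambda_1)=0\}.$$
These spaces exhaust $M_V$. By (2.2) and (2.5) they are stable under $D$ and $D_t$.

The elements of degree at most $d$ form a finite-dimensional $\mathcal F$-space. In each degree $j>d$, the leading terms of $M_d$ fill $\mathcal F\otimes V_j'$, and $D$ acts on them as $\Lambda_1$. Thus $M_d$ is a finitely generated $\mathcal F[D]$-module of rank $r(V)$. It has no torsion, because by Lemma 2.1 it embeds in any $U_\mu$ with $\mu(\Lambda_1)\neq0$. Since $\mathcal F[D]$ is a left and right principal ideal domain, $M_d$ is free.

Let $\theta_d$ be a basis, and define $P_d$ by $D_t\theta_d=P_d\theta_d$. The construction works over the field of rational functions of the $u_{i,j}$. Any column $\gamma$ equals $Q\theta_d$ for some $d$, and $D_t\gamma=A\gamma$ is then equivalent to (2.8).

(b) The Galois argument above gives (2.5). Now apply (a) and Lemmas 2.1(a) and 2.3.

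(c) Necessity follows from Lemmas 2.1(a) and 2.3. Sufficiency and the form of $A$ follow from (a) and (2.7), applied to a weight with $\mu(\Lambda_n)\ne0$.

Suppose two solutions share $A$, and either lie in different representations or are not proportional. By Lemma 2.1(b) they form a generating solution of size one in $V_1\oplus V_2$. This contradicts Lemma 2.3, since $r(V_1\oplus V_2)\geq2$.

Finally, for large $d$ write $\gamma=Q\theta_d$ and $\lambda\gamma=Q'\theta_d$. Both $Q$ and $Q'$ satisfy (2.8), so $L=Q'Q^{-1}$ satisfies $L_t=[A,L]$. ∎

### 2.3 Some examples

The admissible representations can be listed. The four families in the first group below also appear in [12].

**Theorem 2.5.** *Up to isomorphisms and automorphisms of $\mathfrak g$, the irreducible representations with $r(V)=1$ are:*

1. *the standard representations of $\mathfrak{sl}_{\ell+1}$, $\mathfrak{sp}_{2\ell}$, $\mathfrak{so}_{2\ell+1}$ (including $\mathfrak{so}_3$), and the 7-dimensional representation of $G_2$;*
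2. *the standard representation of $\mathfrak{so}_{2\ell}$, $\ell\geq3$, and the spin representation of $\mathfrak{so}_7$.*

*Those in the first group are admissible for every flow. In the second group exactly two weights $\pm\nu$ vanish on $\Lambda_1$, and $V$ is admissible if and only if $\nu(\Lambda_n)=0$. This is automatic unless $n\equiv h/2\pmod h$.*

**Proof.** For $\lambda\ne0$, the element $e+\lambda v_\ell$ is conjugate to a multiple of $\Lambda_1$. Letting $\lambda\to0$ gives
$$hr(V)\ge\operatorname{rank}(e|_V)\ge\langle\varpi,2\rho\rangle, \tag{2.9}$$
where $\varpi$ is the highest weight. The values of $\langle\varpi,2\rho\rangle$ on fundamental weights are as follows [20].

| $\mathfrak g$ | $h$ | values |
|---|---|---|
| $\mathfrak{sl}_{\ell+1}$ | $\ell+1$ | $i(\ell+1-i)$ |
| $\mathfrak{sp}_{2\ell}$ | $2\ell$ | $i(2\ell-i)$ |
| $\mathfrak{so}_{2\ell+1}$ | $2\ell$ | $i(2\ell+1-i)$; spin: $\ell(\ell+1)/2$ |
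| $\mathfrak{so}_{2\ell}$ | $2\ell-2$ | $i(2\ell-1-i)$; half-spin: $\ell(\ell-1)/2$ |
| $G_2$ | 6 | 6, 10 |
| $F_4$, $E_6$ | 12 | at least 16 |
| $E_7$ | 18 | 27, 34, the others at least 49 |
| $E_8$ | 30 | at least 58 |

Every value is at least $h-1$. So $r(V)=1$ forces $\varpi$ to be fundamental, except for the adjoint representation of $\mathfrak{sl}_2$. The values not exceeding $h$ give the stated list. Conversely, each listed $V$ has $\dim V<2h$, so $r(V)=1$.

The weights vanishing on $\Lambda_1$ are permuted by $w$, which fixes only the zero weight. In the first group there is at most one of them, so it is zero. In the second group $\dim V=h+2$ and zero is not a weight. The two weights are then interchanged by $w$ and have sum zero. Thus $w\nu=-\nu$, and $\nu$ vanishes on $\mathfrak t_n$ unless $\omega^n=-1$. ∎

**Example (even orthogonal algebras).** For $\mathfrak{so}_{2\ell}$ with $\ell\ge5$, the flows with $\nu(\Lambda_n)\ne0$ have no admissible representation. This explains why operators of a different kind are needed in [10].

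**Example (exceptional algebras).** Let $\gcd(n,h)=1$. The least size of a polynomial solution, over all nontrivial irreducible $V$, is
$$2\ \text{ for }F_4\text{ and }E_6,\qquad3\ \text{ for }E_7,\qquad8\ \text{ for }E_8.$$
By Theorem 2.4(b) it suffices to minimize $r(V)$.

- For $F_4$ and $E_6$, Theorem 2.5 gives $r\ge2$. The representations of dimensions 26 and 27 have $r<3$.
- For $E_7$, (2.9) shows that only the adjoint and the 56-dimensional representations could have $r\le2$. The adjoint has $r=7$. In the other, $e$ has Jordan blocks of sizes $28,18,10$, so $53\le18r\le56$ and $r=3$.
- For $E_8$, all 240 roots are weights of every nontrivial $V$, and no root vanishes on $\Lambda_1$. So $r\ge8$, with equality for the adjoint.

### 2.4 Generalization to arbitrary analytic solutions

We now remove every assumption on the form of $g$.

**Theorem 2.6.** *Let $(g,A)$ solve (2.3) with $N\ge2$, and suppose that $g$ depends on $\Psi$. Then*
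$$g=g_0+\gamma\,\Psi\,c(\lambda), \tag{2.10}$$
*where $g_0$ is a solution independent of $\Psi$, $\gamma$ is a polynomial solution of size one in an admissible representation $V$, and $c(\lambda)$ is a holomorphic function with values in $V$.*

*Hence such a pair $(g,A)$ exists exactly for the flows allowed by Theorem 2.5, and $(\gamma,A)$ is given by (2.8). There is none for $F_4,E_6,E_7,E_8$.*

The proof needs two lemmas. The first rests on Gabber's theorem [16]: if $\mathcal R$ is a positively filtered $\mathbb Q$-algebra with $\operatorname{gr}\mathcal R$ commutative and Noetherian, and $\mathcal I$ is a left ideal, then the radical of $\operatorname{gr}\mathcal I$ is closed under the Poisson bracket. We let $\mathfrak g$ act on functions of $\Psi$ by the vector fields of left multiplication.

**Lemma 2.7.** *Let $g$ solve (2.3) with $N\ge2$. The $\mathcal F[\lambda]$-module generated by all iterated derivatives of $g$ along $\mathfrak g$ and the $\partial_{i,j}$ is finitely generated.*

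**Proof.** Let $g$ involve only $u_{i,j}$ with $j\le m$. Take $m'$ large, and let $\mathcal F'\subset\mathcal F$ consist of the germs involving only $j\le m'$. Let $\mathcal R$ be the ring of differential operators generated over $\mathcal F'[\lambda]$ by $\mathfrak g$ and the $\partial_{i,j}$ with $j\le m'$. Filtered by order, its graded ring is a polynomial ring over $\mathcal F'[\lambda]$.

In (2.3) we may replace $D$ by $D'=\sum_{j<m'}u_{i,j+1}\partial_{i,j}+X$, and $D_t$ by a first-order element of $\mathcal R$. Let $\mathcal I\subset\mathcal R$ be the annihilator of $g$. Since $N\ge2$, the radical of $\operatorname{gr}\mathcal I$ contains the symbol of $D'$. It also contains the symbols of the $\partial_{i,m'}$.

By Gabber's theorem and (2.4), the radical contains the symbols of all $\partial_{i,j}$ and $v_i$. It then contains the symbol of $e$, and hence those of all of $\mathfrak g$. So $\operatorname{gr}\mathcal R/\operatorname{gr}\mathcal I$ is finitely generated over $\mathcal F'[\lambda]$, and so is $\mathcal Rg$. ∎

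**Lemma 2.8.** *Let $V$ be irreducible and nontrivial. Let $0\ne\gamma\in\mathcal K\otimes V^*$ satisfy $D_t\gamma=A\gamma$ with $N\ge2$. Then $\gamma=\sum b_a(\lambda)\gamma_a$ is a finite sum, with holomorphic functions $b_a$ and polynomial solutions $\gamma_a$ for the same $A$.*

**Proof.** Let $Z\subset\mathcal K$ be the $\mathcal F[\lambda]$-module generated by the components of $\gamma$ and all their derivatives along the $\partial_{i,j}$. Lemma 2.7, applied to $\gamma\Psi c$ with $0\neq c\in V$, shows that $Z$ is finitely generated. Hence it is free. By Lemma 2.1(a),
$$\mathcal F(\lambda)[D]\,\gamma=\mathcal F(\lambda)Z\otimes V^*. \tag{2.11}$$
We must exclude exponential growth of $Z$ at $\lambda=\infty$.

*Step 1: the slope.* We use the standard lattice and splitting arguments [17, 18]. A basis of $Z$ and the matrices of the $\partial_{i,j}$ involve finitely many $u_{i,j}$. In Steps 1 and 2 we work with these variables only. We extend scalars to Laurent series in a root of $k^{-1}$, over an algebraic closure of the coefficient field. A lattice is the span of a basis over the series of degree at most zero, and reduction means discarding terms of negative degree.

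For each $\partial=\partial_{i,j}$ choose a cyclic vector $z$ of $\mathcal F(\lambda)Z$, with minimal equation $\partial^mz=\sum_a c_a\partial^{m-a}z$. Put $\sigma_\partial=\max(0,\max_a\deg c_a/a)$. The vectors $(k^{-\sigma_\partial}\partial)^az$, $a<m$, span a lattice stable under $k^{-\sigma_\partial}\partial$. If $\sigma_\partial>0$, the reduction of this operator is linear and not nilpotent.

Let $\sigma$ be the largest $\sigma_\partial$. The operators $k^{-\sigma}\partial_{i,j}$ commute and have bounded powers, so they preserve a common lattice $Z_0$.

Suppose $\sigma>0$. Their reductions on $Z_0$ are commuting linear maps. They are not all nilpotent, because nilpotency means that the powers tend to zero, which does not depend on the lattice. So there is a joint eigenvalue $\xi=(\xi_{i,j})\neq0$.

*Step 2: splitting.* Choose a constant linear combination of the $\partial_{i,j}$ that separates the joint eigenvalues. Its matrix can be block-diagonalized order by order, since each step is a Sylvester equation with disjoint spectra. The other $\partial_{i,j}$ preserve the blocks: the leading term of a nonzero off-diagonal block would solve a homogeneous Sylvester equation of the same kind.

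Let $Z_\xi$ be the block belonging to $\xi$. The trace of a flat connection is closed, so the form $\sum\xi_{i,j}\,du_{i,j}$ is closed. Put $\alpha=\sum u_{i,j+1}\xi_{i,j}$. If $j$ is maximal with $\xi_{i,j}\ne0$, closedness gives $\partial_{i,j+1}\alpha=\xi_{i,j}$. Thus $\alpha$ is not constant.

Now allow all the $u_{i,j}$ in the scalars. On $Z$, the operators $D$ and $D_t$ are combinations of the $\partial_{i,j}$ with coefficients free of $\lambda$. So $k^{-\sigma}D$ and $k^{-\sigma}D_t$ preserve $Z_\xi$, and the first reduces to $\alpha$ plus a nilpotent map.

*Step 3: contradiction.* By (2.11), the component $z$ of $\gamma$ in $Z_\xi\otimes U_\mu$ is nonzero for every weight $\mu$. It satisfies (2.6). Multiply it by a power of $k$ so that it has degree zero with respect to $Z_\xi$. Then $D_tz$ has degree at most $\sigma$.

Suppose $\sigma\ge1$. Put $\alpha_\mu=\alpha$ if $\sigma>1$, and $\alpha_\mu=\alpha+\mu(\Lambda_1)$ if $\sigma=1$. Since $\alpha_\mu\neq0$, the right side of (2.6) has degree exactly $N\sigma>\sigma$. Its leading term must equal that of $q_\mu z$, so
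$$\mu(\Lambda_n)=a_N\alpha_\mu^N\ne0\quad\text{for every }\mu.$$
For $\sigma>1$ this contradicts $\operatorname{tr}\Lambda_n=0$. For $\sigma=1$ take weights $\mu,\nu$ with $\mu(\Lambda_1)\neq\nu(\Lambda_1)$. Then $\alpha_\mu/\alpha_\nu$ is a constant different from 1, which makes $\alpha$ constant, a contradiction.

Suppose $0<\sigma<1$, and take $\mu$ with $\mu(\Lambda_1)\neq0$. Write $A(D+p_\mu)=\sum\beta_jD^j$ with $\beta_j\in\mathcal F((k^{-1}))$. Then $\deg\beta_j\le N-j$ and $\deg\beta_1=N-1$. In
$$(q_\mu-\beta_0)z=\beta_1Dz+\sum_{j\ge2}\beta_jD^jz-D_tz,$$
the term $\beta_1Dz$ has degree $N-1+\sigma$, and the other terms on the right have lower degree. The left side is zero or has integer degree. This is again a contradiction. Hence $\sigma=0$.

*Step 4: conclusion.* As $\sigma=0$, no extension was needed in Step 1, and $\mathcal F((\lambda^{-1}))\otimes Z$ has a $D$-stable lattice $Z_0$. For large $m$, the space $Z\cap\lambda^mZ_0$ contains the components of $\gamma$. It is $D$-stable and finite-dimensional over $\mathcal F$. So some nonzero operator in $\mathcal F[D]$ kills all these components.

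The kernel of this operator in $\mathcal F$ is finite-dimensional over $\mathbb C$. Therefore $\gamma$ is a finite sum of elements of $\mathcal F\otimes V^*$ multiplied by holomorphic functions of $\lambda$. Choose a basis $b_a$ of the $\mathbb C[\lambda]$-module generated by these functions. Then $\gamma=\sum b_a\gamma_a$ with $\gamma_a\in M_V$. The $b_a$ remain independent over $\mathcal F[\lambda]$, so each $\gamma_a$ satisfies $D_t\gamma_a=A\gamma_a$. ∎

**Proof of Theorem 2.6.** By Lemma 2.7, $g$ lies in a finite-dimensional $\mathfrak g$-module over $\mathcal F(\lambda)$. So it is killed by the annihilator in $U(\mathfrak g)$ of some finite-dimensional representation. A holomorphic germ on $\mathbf G$ with this property is a matrix coefficient of that representation. Hence
$$g=g_0+\sum_{V,a}\gamma_{V,a}\Psi c_{V,a},$$
where $V$ runs over finitely many nontrivial irreducible representations, the $c_{V,a}$ form a basis of $V$, and $\gamma_{V,a}\in\mathcal K\otimes V^*$.

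Matrix coefficients are linearly independent, so each term solves (2.3). By Lemma 2.8, each $\gamma_{V,a}$ is a combination of polynomial solutions. By Theorem 2.4(c), these all lie in one admissible $V$ and are $\mathbb C[\lambda]$-multiples of a single $\gamma$. This gives (2.10). ∎

## 3 Solving the functional equation for the nonlinear Lax pair of the KdV equation

The equation $u_t=u_{xxx}+6uu_x$ is the case $\mathfrak g=\mathfrak{sl}_2$, $u_1=-u$, $\Lambda_3=4\Lambda_1$. Its linear problem is
$$\psi_{xx}=(\lambda-u)\psi,\qquad\psi_t=P\psi,\qquad P=4D^3+6uD+3u_x.$$
The pseudo-potentials $y_2,y_3,y_8$ used in [2] are local coordinates on $SL_2$. Indeed $\psi_1=e^{-y_3}$ and $\psi_2=-y_2\psi_1$ are solutions with Wronskian 1, and $y_8=\psi_{1,x}/\psi_1$. We write $\partial_m=\partial/\partial u^{(m)}$.

We first make the solutions in $V=\operatorname{Sym}^2\mathbb C^2$ explicit. Let
$$\varphi=c_1(\lambda)\psi_1^2+c_2(\lambda)\psi_1\psi_2+c_3(\lambda)\psi_2^2 .$$
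We identify $M_V$ with the free $\mathcal F[\lambda]$-module on $\varphi,\varphi',\varphi''$. With $J=D^3+4uD+2u_x$ and $A_0=D^3+6uD$, we have $J\varphi=4\lambda\varphi'$ and $\varphi_t=A_0\varphi$.

Let $R_0=1$, $R_1=u/2,\dots$ be the homogeneous Lenard polynomials, defined by $4R_{j+1}'=JR_j$. Put $I_0=0$ and
$$I_{j+1}=\lambda I_j-\lambda R_j\varphi+\tfrac14\left(R_j\varphi''-R_j'\varphi'+R_j''\varphi+4uR_j\varphi\right).$$
The derivative of the bracket is $R_jJ\varphi+\varphi JR_j$, so induction gives $DI_j=R_j'\varphi$. Let $\chi_0=\varphi$. For $d\ge1$, let $\chi_d$ be the $d\times d$ determinant whose $j$-th column is $(R_j',\dots,R_j^{(d-1)},I_j)$.

**Lemma 3.1.** *We have $\mathcal F[D]\chi_d=\sum_{j\le d}\mathcal F[D]\lambda^j\varphi$. Hence $D_t\chi_d=A_d\chi_d$ for a unique differential operator $A_d$.*

**Proof.** Call the right side $H_d$. From $4D(\lambda^d\varphi)=\lambda^{d-1}J\varphi$ we get $H_d=H_{d-1}+\mathcal F\lambda^d\varphi$. The recursion gives $I_d\equiv-\lambda^d\varphi$ modulo $H_{d-1}$. So $H_d=H_0+\sum_{j\le d}\mathcal FI_j$.

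Write $\chi_d=\sum\beta_jI_j$, where the $\beta_j$ are cofactors. The $R_j'$ have distinct orders, so their Wronskian $\Delta$ is nonzero. Differentiating the cofactor identities shows that $\sum_j\beta_j^{(a)}R_j^{(b+1)}$ is $0$ for $a+b<d-1$ and $\pm\Delta$ for $a+b=d-1$. Thus the matrix $(\beta_j^{(a)})_{0\le a<d}$ is invertible, and $D^a\chi_d=\sum\beta_j^{(a)}I_j$ for $a<d$.

So $\mathcal F[D]\chi_d$ contains $I_1,\dots,I_d$, and also $\varphi=2DI_1/u_x$. It therefore equals $H_d$. Finally, $H_d$ is $D_t$-stable and has no torsion. ∎

For example, $4\chi_1=\varphi_{xx}+4(u-\lambda)\varphi$ and
$$A_1=D^3-3\frac{u_{xx}}{u_x}D^2+\Big(3\frac{u_{xx}^2}{u_x^2}+6u\Big)D .$$

**Theorem 3.2.** *Let $g$ be an analytic function of $y_2,y_3,y_8,\lambda$ and finitely many derivatives of $u$, depending on at least one pseudo-potential. Let $A\in\mathcal F[D]$ have any order. Then $g_t=Ag$ holds if and only if one of the following does.*

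*(i) $g=a\,(c_1(\lambda)\psi_1+c_2(\lambda)\psi_2)$ and $A=aPa^{-1}+a_t/a$, with $0\ne a\in\mathcal F$.*

*(ii) $g=g_0+Q\chi_d$ and $AQ=Q_t+QA_d$, where $d\ge0$, $0\neq Q\in\mathcal F[D]$, and $g_0$ is a solution free of the pseudo-potentials.*

**Proof.** Both families are solutions, so we prove the converse.

*The order is at least two.* Suppose $A=a_1D+a_0$, allowing zero coefficients. Call $I$ an integral if $D_tI=a_1DI$. The vector fields $\eta$ of right multiplication on $SL_2$ commute with $D$ and $D_t$, so each $\eta g/g$ is an integral. If all of these were independent of $\Psi$, then $[\eta,\eta']g=0$ for all $\eta,\eta'$, and $g$ would be independent of $\Psi$.

Choose generic values $\lambda_1\ne\lambda_2$, with separate variables $\Psi_1,\Psi_2$. We obtain integrals $F_1,F_2$, where $F_i$ depends on $\Psi_i$ and not on the other variable.

If $u^{(m)}$ is the highest derivative in an integral $I$, then $D_tI$ contains the term $u^{(m+3)}\partial_mI$. Hence $m$ is bounded in terms of $a_1$. Also $DF_i\ne0$, since otherwise (2.4) would make $F_i$ constant. The field $\delta=(DF_1)^{-1}D$ maps integrals to integrals, because $[D_t-a_1D,D]=(Da_1)D$.

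Let $\mathcal H$ be the space of vector fields that kill all integrals. Then $[\delta,\mathcal H]\subset\mathcal H$, so the span of $\mathcal H$ and $\delta$ over the meromorphic functions is closed under commutators. This span contains $D$ and all $\partial_m$ with $m$ large. By (2.4) it contains every $\partial_m$, and the elements $(f,f)$ and $(e+\lambda_1f,e+\lambda_2f)$. These two elements generate $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$.

Take $\zeta$ in the first summand with $\zeta F_1\ne0$. Then $\zeta\equiv(\zeta F_1)\delta$ modulo $\mathcal H$. So $\zeta F_2=0$ gives $DF_2=0$, a contradiction.

Theorems 2.5 and 2.6 now apply, and $V$ is $\mathbb C^2$ or $\operatorname{Sym}^2\mathbb C^2$.

*The case $V=\operatorname{Sym}^2\mathbb C^2$.* The modules $H_d$ exhaust $M_V$, so $\gamma=Q\chi_d$ for some $d$. This gives (ii).

*The case $V=\mathbb C^2$.* Here $M_V=\mathcal F[D]\psi$ is free of rank one, and it has the $\mathcal F$-basis $\lambda^j\psi,\lambda^j\psi_x$. The submodule $W=\mathcal F[D]\gamma$ is $D_t$-stable and has finite codimension. The class $z_j$ of $\lambda^j\psi$ in $M_V/W$ satisfies $D_tz_j=Pz_j$.

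Fix a basis of $M_V/W$, and let $m_0$ exceed the orders of the matrices of $D$ and $D_t$ in it. Suppose the highest derivative in the coordinates of $z_j$ is $u^{(m)}$, with $m\ge m_0$. The coefficient of $u^{(m+3)}$ gives $\partial_mz_j=4\partial_mz_j$, which is impossible.

So $W$ is defined by linear equations whose coefficients have bounded order, and $\partial_mW\subset W$ for large $m$. By (2.4), $W$ is stable under all $\partial_m$, under $f$, and under $e+\lambda f$. Since $(e+\lambda f)^2=\lambda$, these two matrices generate $\operatorname{Mat}_2(\mathbb C[\lambda])$.

Hence $W=b(\lambda)M_V$ for a monic $b\in\mathcal F[\lambda]$. Stability under the $\partial_m$ forces $b\in\mathbb C[\lambda]$. Two generators of $W$ differ by a unit of $\mathcal F[D]$, so $\gamma=a\,b(\lambda)\psi$ with $a\in\mathcal F$. This determines $A$.

Finally, $g_0/a$ solves $z_t=Pz$. The same comparison of highest derivatives shows that it is independent of $u$ and its derivatives. Then $3u_xz=0$, so $g_0=0$. ∎

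In case (i), the constraint $\sum_\lambda g=0$ says that a sum of eigenfunctions with distinct eigenvalues vanishes, so each of them vanishes. Thus every nontrivial constraint of this kind that involves the pseudo-potentials comes from squared eigenfunctions. The solution $\alpha e^{-2y_3}+\beta u+\gamma$ found in [2] is case (ii) with $d=0$ and $Q=1$.

## 4 Conclusions

We have solved the functional equation of [2], up to Darboux transformations and local terms, for all Drinfeld–Sokolov flows and all scalar operators of order at least two. For the KdV equation no restriction on the order is needed. Every solution that involves the wave function comes from a Lax equation $L_t=[A,L]$ with rational $L$.

The results also limit the use of (1.1) as a test. Operators of order one accept fake pairs. For any equation $u_t=F_x$, the pair $\psi_x=\lambda u\psi$, $\psi_t=\lambda F\psi$, which is of the kind studied in [6], has the solution $g=u\psi$, $A=D\circ(F/u)$. Scalar operators of higher order reject the true pairs of types $F_4,E_6,E_7,E_8$. For these types a matrix operator is required, and Section 2.3 gives its least size.

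Some questions remain open. Except in case (i) of Theorem 3.2, the Darboux operators $Q$ are characterized by (2.8) but not enumerated. The lower bound on matrix sizes is proved only for polynomial solutions and $\gcd(n,h)=1$. Explicit dependence on $x$ and $t$ is excluded, as in (1.1). In particular the soliton pair $\partial+u\partial^{-1}$ of [2], whose eigenfunctions are the $x$-derivatives of $e^{kx+4k^3t}\psi$, lies outside our classification.
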